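\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bfs}{{\boldsymbol s}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\begin{document}

\title{\textbf{Constrained de Bruijn Codes without Shift Registers:\\ A Simple Construction with Rate One Half}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{$(b,h)$-constrained de Bruijn sequence}, equal windows of length $h$ are at least $b$ positions apart. The main construction of Chee, Etzion, Kiah, Vardy, Vu, and Yaakobi uses m-sequences over $\F_q$ to obtain $(q^k-1,2k)$-constrained de Bruijn codes with rate about $k/(q^k+k)$. We prove that such codes exist by a few lines of counting. A codeword is written in blocks of lengths $k+1$ and $k$ alternately, and no block may copy a nearby window. Each possible distance excludes at most one value of a block, and each window of length $2k$ contains a block. The resulting code is explicit, it exists for every alphabet and every length, and its rate is at least $1/2$. For completeness, the original shift-register code is also verified.
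\end{abstract}

\section{Introduction}
\label{sec:intro}

A de Bruijn sequence~\cite{deB46} is a cyclic sequence in which every tuple of a given length occurs once, so that a short window identifies its own position. In some storage devices, such as racetrack memories~\cite{CKVVY18}, the position of the reading head is already known up to a bounded shift. It is then enough to distinguish between windows which are close to each other. This led Chee, Etzion, Kiah, Vardy, Vu, and Yaakobi~\cite{CEKVVY20} to define \emph{constrained de Bruijn codes} and to apply them to the correction of synchronization errors.

When the constrained segment is short, the rates of these codes can be computed from a state diagram. The hard case is a segment whose length is exponential in the length of the window. This case is treated by what is called in~\cite{CEKVVY20} the main construction, and the theorem on this construction is the subject of the current work. It provides $(q^k-1,2k)$-constrained de Bruijn codes of positive rate.\footnote{Theorem numbers refer to the arXiv version of May 2020. An extended version appeared as~\cite{CEKMVVY21}, whose full text we have not consulted.} Its proof uses the number of primitive polynomials, the cycle structure of a shift register associated with a product of two of them, and an examination of the windows at the junctions between m-sequences. The guaranteed rate tends to zero as $k$ grows. The first open problem in~\cite{CEKVVY20} asks for constructions with similar parameters in which this does not happen.

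We give a proof which uses none of these ingredients. The positions are cut into blocks, and each block is given any value that does not copy a nearby window. The proof consists of two observations and a multiplication, and it yields a rate of at least $1/2$ with the same parameters. Hence, it also provides a construction of the kind requested in the open problem.

The closest earlier work is that of Elishco, Gabrys, Yaakobi, and M\'edard~\cite{EGYM21} on repeat-free codes. In the expansion step of their first encoder, a word is padded to length $n$ with blocks of length $\log n$ which have not occurred before, so that no window of length $2\log n+2$ is repeated. The idea of appending a new block of about half the length of the window is thus found there, although their blocks carry no information. Here the rule looks back only a bounded distance, the choice of the blocks carries all the information, and two block lengths alternate so that the window has length exactly $2k$.

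There are also general methods for avoiding repetitions. They include the local lemma~\cite{Bec84,EGYM21}, the weight argument of Miller~\cite{Mil12} and its game version by Rosenfeld and Shen~\cite{RoSh25}, and the inductive counting of Rosenfeld~\cite{Ros22}. For large $k$ they can handle shorter windows or give higher rates than our construction. On the other hand, they need an auxiliary weight and an inequality for it. For instance, the game of~\cite{RoSh25}, applied directly to our constraint, requires a real $\beta>1$ with $\beta+(q^k-2)\beta^{1-2k}\le q$, and there is none when $q=2$ and $k\in\{3,4\}$. The proof given here has no such parameter and no exceptional cases.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the definitions and the theorem to be proved. The construction and the whole proof are in Section~\ref{sec:blocks}. In Section~\ref{sec:shift} we check the particular code of~\cite{CEKVVY20}, and nothing else depends on that section. Section~\ref{sec:conclude} lists some open problems.

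\section{Preliminaries}
\label{sec:prelim}

In this section we fix the notation and quote the theorem of~\cite{CEKVVY20}. Let $\Sigma$ be an alphabet of size $\sigma\ge2$, and let $[n]=\{1,\ldots,n\}$. For $\bfx=(x_1,\ldots,x_n)\in\Sigma^n$, the window $(x_i,\ldots,x_j)$ is denoted by $\bfx[i,j]$. The \emph{rate} of a code $\C\subseteq\Sigma^n$ is $\frac1n\log_\sigma|\C|$.

\begin{definition}
A sequence $\bfx$ is a \emph{$(b,h)$-constrained de Bruijn sequence} if
$$
\bfx[i,i+h-1]\ne\bfx[i+p,i+p+h-1]
$$
whenever $1\le p\le b-1$ and both windows lie in $\bfx$. A set of such sequences is a \emph{$(b,h)$-constrained de Bruijn code}.
\end{definition}

In the next theorem, $\phi$ is the Euler function.

\begin{theorem}[{\cite[Theorems 10 and 11]{CEKVVY20}}]
\label{thm:known}
Let $q$ be a prime power, $k\ge3$, $\ell\ge1$, and $M=\phi(q^k-1)(k+2)/k$. There is an explicit $(q^k-1,2k)$-constrained de Bruijn code over $\F_q$ with length $\ell(q^k+k)$ and at least $M^\ell$ codewords.
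\end{theorem}

\section{Codes Written Block by Block}
\label{sec:blocks}

In this section we construct a code with the parameters of Theorem~\ref{thm:known} and with many more codewords. No earlier result is used.

\subsection{The Construction}

\begin{construction}
\label{con:blocks}
Cut the positions $1,2,3,\ldots$ into consecutive intervals, called \emph{blocks}, whose lengths are $m_1,m_2,m_1,m_2,\ldots$\,. A block is a \emph{$p$-copy} in $\bfx$ if $u>p$ and $x_u=x_{u-p}$ for every position $u$ of the block. The code $\B(n,b;m_1,m_2)$ consists of all $\bfx\in\Sigma^n$ in which no block contained in $[n]$ is a $p$-copy for any $1\le p\le b-1$.
\end{construction}

\begin{lemma}
\label{lem:valid}
The code $\B(n,b;m_1,m_2)$ is a $(b,m_1+m_2-1)$-constrained de Bruijn code.
\end{lemma}
\begin{proof}
A window of length $m_1+m_2-1$ contains a whole block: either it starts where a block starts, or it misses the first position of the block in which it starts and therefore covers the next block. If the window equals the one $p$ positions earlier, then this whole block is a $p$-copy. In a codeword this is impossible for $1\le p\le b-1$.
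\end{proof}

\begin{lemma}
\label{lem:choices}
Whatever symbols precede a block of length $m$, at least $\sigma^m-b+1$ of its values make it a $p$-copy for no $1\le p\le b-1$.
\end{lemma}
\begin{proof}
For a given $p$, the equations $x_u=x_{u-p}$ determine the symbols of the block one after the other, also when $p<m$. Hence, each of the $b-1$ distances excludes at most one value.
\end{proof}

\subsection{Codes with Rate One Half}

It remains to choose the block lengths and to multiply the numbers of choices.

\begin{theorem}
\label{thm:main}
For all $\sigma\ge2$ and $k,n\ge1$, the code $\B(n,\sigma^k-1;k+1,k)$ is a $(\sigma^k-1,2k)$-constrained de Bruijn code with at least $\sigma^{n/2}$ codewords.
\end{theorem}
\begin{proof}
The constraint holds by Lemma~\ref{lem:valid}. Fill the blocks from left to right. By Lemma~\ref{lem:choices}, a long block has more than $(\sigma-1)\sigma^k$ allowed values and a short block has at least two. Each pair of blocks, which occupies $2k+1$ positions, can therefore be filled in at least $2(\sigma-1)\sigma^k\ge\sigma^{k+1}$ ways. The $r\le2k$ positions after the last whole pair can be filled in at least $\sigma^{r/2}$ ways, since they are unrestricted if $r\le k$, and otherwise the only block they contain is a long one. The product of these numbers is at least $\sigma^{n/2}$.
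\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Apply Theorem~\ref{thm:main} with $\sigma=q$ and $n=\ell(q^k+k)$. Since $q^k\ge k+2$ and $M<2q^k\le q^{k+1}$, we have $q^{n/2}\ge q^{\ell(k+1)}>M^\ell$.
\end{proof}

\begin{example}
Let $q=2$, $k=3$, and $\ell=1$. The constraint is $(7,6)$, the length is $11$, and the blocks have lengths $4,3,4$. If the first block is $0110$, then the distances $1,2,3,4$ exclude the values $000$, $101$, $110$, $011$ for the second block. If we choose $100$, then the distances $1,\ldots,6$ exclude $0000$, $0000$, $1001$, $0100$, $1010$, $1101$ for the third block. Altogether there are at least $16\cdot4\cdot10=640$ codewords, whereas $M=10$.
\end{example}

\subsection{Encoding and Higher Rates}

The proof of Theorem~\ref{thm:main} also describes an encoder. For each block, list the excluded values from the preceding $b-1$ symbols, and represent an information digit $d$ by the $d$-th allowed value in lexicographic order. The decoder forms the same list and reads off $d$. In this way $k+1$ information symbols are stored in each pair of blocks, and for fixed $\sigma$ and $k$ both procedures take time linear in $n$.

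If the window is longer by one symbol, then all the blocks can be long and the rate tends to one.

\begin{corollary}
\label{cor:rate1}
For all $\sigma\ge2$ and $k,n\ge1$, the code $\B(n,\sigma^k;k+1,k+1)$ is a $(\sigma^k,2k+1)$-constrained de Bruijn code whose rate is at least $k/(k+1)$.
\end{corollary}
\begin{proof}
The constraint holds by Lemma~\ref{lem:valid}. By Lemma~\ref{lem:choices}, each block has at least $\sigma^{k+1}-\sigma^k+1>\sigma^k$ allowed values, and the positions after the last whole block are unrestricted.
\end{proof}

\section{The Shift-Register Code}
\label{sec:shift}

Theorems 10 and 11 of~\cite{CEKVVY20} are phrased in terms of two particular codes. Section~\ref{sec:blocks} makes these codes unnecessary, but we verify them here so that the literal statements are covered too. The codes, and the use of a product of two polynomials, are from~\cite{CEKVVY20}. Only the treatment of the junctions is different.

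Let $k\ge3$ and $N=q^k-1$. We need the following standard facts~\cite{Gol67}. There are $\phi(N)/k$ primitive polynomials of degree $k$ over $\F_q$. The linear recurrence of each one generates an \emph{m-sequence} of period $N$, in which every nonzero $k$-tuple occurs once per period. For each polynomial, fix a period of its m-sequence which ends with $k-1$ zeroes, and hence starts with a nonzero symbol. Call it a \emph{piece}.

\begin{construction}[\cite{CEKVVY20}]
The code $\C$ consists of the words $\bfs_10^{\epsilon_1}\cdots\bfs_\ell0^{\epsilon_\ell}$, where each $\bfs_i$ is a piece and $0\le\epsilon_i\le k+1$. The code $\C_1$ consists of the words of length $\ell(q^k+k)$ obtained by appending a prefix of a word of $\C$ to a word of $\C$.
\end{construction}

\begin{theorem}
Both $\C$ and $\C_1$ are $(N,2k)$-constrained de Bruijn codes. The lengths of the words of $\C$ are between $\ell N$ and $\ell(q^k+k)$, and $|\C_1|\ge|\C|=M^\ell$.
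\end{theorem}
\begin{proof}
The m-sequences of distinct polynomials $f$ and $g$ have no common window of length $2k$. Otherwise, after a shift, their difference satisfies the recurrence of $fg$ and starts with $2k$ zeroes, so it vanishes. A nonzero sequence would then satisfy the recurrences of two coprime polynomials, which is impossible.

Every codeword is a prefix of a sequence $\bfs_10^{\epsilon_1}\bfs_20^{\epsilon_2}\cdots$. Call the strings $0^{\epsilon_i}$ \emph{gaps}, put $k-1$ zeroes in front of the sequence, and let $\bfv_u$ be the $k$-tuple which ends at position $u$. Each piece is preceded by $k-1$ zeroes, as it is in its m-sequence. Hence, the tuples $\bfv_u$ are distinct and nonzero along a piece, and they are zero in a gap.

Suppose that two windows of length $2k$ at distance $0<p<N$ are equal. Then $\bfv_u=\bfv_{u+p}$ for all $u$ in an interval $I$ of $k+1$ positions, so for these $u$ the positions $u$ and $u+p$ are not in the same piece. Since $p<N$, it follows that $I$ contains no first position of a piece and $I+p$ contains no last position of a piece. There are two cases.
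\begin{itemize}
\item If $I$ starts in a gap, then it stays in this gap. The tuples vanish on $I$ and on $I+p$, so these intervals are two whole gaps, and $p>N$.
\item Otherwise, $I+p$ starts in a piece and stays in it. The tuples are then nonzero on $I$, so $I$ also lies in a single piece, an earlier one. The two m-sequences share a window of length $2k$, so the two pieces are equal as words. Equal tuples have the same place in them, and hence $p\ge N$.
\end{itemize}
Both cases contradict $p<N$.

The bounds on the lengths are immediate. There are $M$ choices for each pair $(\bfs_i,\epsilon_i)$. Since a piece has a fixed length and starts with a nonzero symbol, the $\ell$ pairs can be read from a word of $\C$ or from its extension in $\C_1$. Such an extension exists, because at most $\ell(k+1)\le\ell N$ symbols are missing. Thus, $|\C_1|\ge|\C|=M^\ell$.
\end{proof}

\section{Conclusions and Open Problems}
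\label{sec:conclude}

Constrained de Bruijn codes with an exponentially long constrained segment can be obtained by forbidding each block to copy a nearby window. This proves the main existence theorem of~\cite{CEKVVY20} without algebra, extends it to all alphabets and lengths, and raises the guaranteed rate from about $k/(q^k+k)$ to $1/2$. The value $1/2$ is not claimed to be optimal. We end with three questions.

\begin{enumerate}
\item Construction~\ref{con:blocks} is analyzed for windows of length about $2\log_\sigma b$ or more. Is there an equally simple rule for windows of length $(1+\epsilon)\log_\sigma b$?
\item Can the blocks be closed into a cycle, to obtain cyclic codes with the same parameters and asymptotically the same rate?
\item The encoder stores the last $b-1$ symbols. Can rate $1/2$ be attained with memory polynomial in $k$?
\end{enumerate}

\end{document}
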